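\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\up}[1]{\left\lceil #1\right\rceil_p}
\DeclareMathOperator{\ord}{ord}
\newcommand{\IMM}{\mathrm{IMM}}

\title{Lower Bounds for Powers of Polynomials in Positive Characteristic,\\ with an Application to Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over a field of characteristic $p$, the known closure theorems for polynomial factorization do not always give a small circuit for a factor $f$. They give one for some power $f^{p^k}$. To turn hardness into randomness over such a field, one therefore needs lower bounds for all these powers at once.

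In this paper, we prove such lower bounds for several classes of bounded depth circuits. Let $S_m$ be the elementary symmetric polynomial of degree $m$ in $m^2$ variables, where $m$ is a power of $p$. Over every field of characteristic $p$, and for \emph{every} exponent $r\ge1$, a homogeneous circuit of product-depth $\Delta$ for $S_m^r$ has $\exp(\Omega_p(m^{1/\Delta}))$ product gates. The bound does not depend on $r$. When $r$ is a power of $p$, it is tight up to a logarithmic factor in the exponent. We also show the following.
\begin{itemize}
\item Exponential lower bounds hold for inhomogeneous circuits in each of three cases: the product gates have few inhomogeneous factors, the formal order of vanishing is at least $rm^{\varepsilon}$, or the formal degree is close to the true degree.
\item Homogeneous bounded depth circuits are not closed under taking factors in characteristic $p$, even if any power of the factor is accepted as the answer.
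\end{itemize}
The proofs are elementary and rest on a rank inequality for commuting nilpotent operators. They do not cover arbitrary bounded depth circuits, and they do not give a new identity test.
\end{abstract}

\section{Introduction}

Suppose that a power of a polynomial $f$ is easy to compute. What does this say about $f$?

In characteristic zero, it says that $f$ is easy too, provided that the exponent is polynomially bounded. Kaltofen~\cite{Kal89} showed that the class $\mathsf{VP}$ is closed under taking factors. Chou, Kumar and Solomon~\cite{CKS18} proved the same for $\mathsf{VNP}$, and for factors of polylogarithmic degree of bounded depth circuits. Bhattacharjee, Kumar, Rai, Ramanathan, Saptharishi and Saraf~\cite{BKRRSS25} later removed the restriction on the degree.

In characteristic $p$, we do not know the answer. Factoring arguments start by differentiating to get rid of repeated factors, and every first order derivative of $f^p$ is zero. If $f$ occurs with a multiplicity divisible by $p$, they produce a circuit for some power $f^{p^k}$ and go no further. Andrews~\cite{And20} showed how to extract a $p$-th root at a cost exponential in the number of variables. It is open whether a polynomial cost suffices.

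\subsection{Hardness and Randomness in Characteristic $p$}

Kabanets and Impagliazzo~\cite{KI04} build a deterministic algorithm for polynomial identity testing (PIT) from a hard polynomial $f$. If their algorithm fails, then a factoring step yields a small circuit for $f$. In characteristic $p$, it yields only a small circuit for $f^{p^k}$. Here $p^k$ can be as large as the degree of the circuit being tested, and so much larger than the number of variables of $f$.

This gap matters now that hard polynomials are available. Limaye, Srinivasan and Tavenas~\cite{LST21} proved superpolynomial lower bounds for bounded depth circuits in characteristic zero, and combined them with~\cite{CKS18} to get subexponential time PIT. Forbes~\cite{For24} extended the lower bound to every field, but the identity test did not follow. Superpolynomial lower bounds for general circuits were announced in November 2026, including bounds in positive characteristic (see the accounts in~\cite{Goe26,She26}). The resulting identity test~\cite{Goe26} again works over the integers only.

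What is missing is an explicit polynomial \emph{all of whose powers} are hard. We give such a polynomial for homogeneous circuits of bounded depth and for several larger classes. This falls short of what PIT requires, which is a lower bound for arbitrary circuits of bounded depth. Section~\ref{sec:limits} explains what remains.

\section{Results and Prior Work}

Throughout the paper, $\F$ is an arbitrary field of characteristic $p>0$, the number $m\ge p$ is a power of $p$, and $n=m^2$. The hard polynomial is
\[
S_m(x_1,\ldots,x_n)=\sum_{T\subseteq[n],\ |T|=m}\ \prod_{i\in T}x_i .
\]
The letter $c$ denotes the absolute constant in $(0,1)$ from Lemma~\ref{lem:symmetric}. For a nonzero polynomial $h$, we write $\ord(h)$ for the least degree of a monomial of $h$.

A product gate may compute $\prod_i g_i^{a_i}$ for arbitrary positive integers $a_i$, and we count only the number of product gates. Thus a large degree is not by itself a source of hardness. The \emph{product-depth} $\Delta$ is the largest number of product gates on a path. We always take $\Delta\ge1$.

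\subsection{Circuits with Few Inhomogeneous Factors}

\begin{definition}[Width]\label{def:width}
Let $\sigma_p(a)$ be the sum of the digits of $a$ in base $p$. The \emph{width} of a product gate $\prod_i g_i^{a_i}$ is the sum of $\sigma_p(a_i)$ over those $i$ for which the polynomial $g_i$ is not homogeneous. The width of a circuit is the largest width of any of its product gates.
\end{definition}

If all exponents equal $1$, the width of a gate is the number of its inhomogeneous factors. Homogeneous factors do not count, however many there are. A homogeneous circuit, meaning one in which every gate computes a homogeneous polynomial, has width zero.

\begin{theorem}\label{thm:main}
Let $r\ge1$, let $h$ be a nonzero polynomial, possibly in additional variables, and put
\[
R=\max\{r,\ord(h)\},\qquad
\lambda=\frac12\left(\frac{c\,rm}{p^2R}\right)^{1/\Delta}.
\]
Suppose that $\lambda\ge1$. Then every circuit over $\F$ of product-depth at most $\Delta$ and width at most $\lambda$ that computes $S_m^r\cdot h$ has at least $\frac c2\exp(\lambda/p)$ product gates.
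\end{theorem}

For $h=1$, the exponent $r$ cancels from the bound. Let $\IMM_{n,m}$ be the $(1,1)$ entry of a product of $m$ generic $n\times n$ matrices.

\begin{corollary}\label{cor:powers}
Fix $p$ and $\Delta$. For every $r\ge1$, every homogeneous circuit of product-depth $\Delta$ for $S_m^r$, or for $\IMM_{n,m}^r$, has $\exp(\Omega(m^{1/\Delta}))$ product gates. The implied constant is independent of $r$ and of the field.
\end{corollary}

\begin{remark}[Tightness]
Multiplying the matrices in groups of $\lceil m^{1/\Delta}\rceil$ gives a homogeneous circuit for $\IMM_{n,m}$ of product-depth $\Delta$ and size $\exp(O(m^{1/\Delta}\log m))$. If $r$ is a power of $p$, then putting the exponent $r$ on every wire that leaves a variable turns it into a circuit for $\IMM_{n,m}^r$. The same upper bound follows for $S_m^r$ by the substitution in Section~\ref{sec:applications}.
\end{remark}

\paragraph{Comparison with earlier lower bounds.}
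The point of Theorem~\ref{thm:main} is its independence of $r$.
\begin{itemize}
\item \textbf{Partial derivatives.} The method of Nisan and Wigderson~\cite{NW97} bounds the dimension of the space of derivatives of a product of $D$ linear forms by $2^D$. For $S_m^r$ we have $D=rm$, while passing to a $p^k$-th power does not give a matching increase for the hard polynomial. The bounds of~\cite{LST21,For24} use the set-multilinear part of a polynomial, and this part vanishes for a $p$-th power.
\item \textbf{Small finite fields.} If the constants of the circuit lie in a fixed finite field, one can study the function that it computes on that field, as in~\cite{Raz87,Smo87,GK98}. Arguments that use only this function are insensitive to Frobenius powers. Their bounds deteriorate with the size of the field, and say nothing over $\overline{\F}_p$.
\end{itemize}
Over $\overline{\F}_p$, we know of no earlier superpolynomial lower bound that holds for all powers of an explicit polynomial, even for homogeneous circuits of depth three.

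\subsection{Circuits of Arbitrary Width}

The next two results allow any width, and limit cancellation instead. The \emph{formal order} of a variable is $1$ and that of a constant is $0$. At a sum gate it is the minimum over the children. At a product gate $\prod_i g_i^{a_i}$ it is $\sum_i a_i\omega_i$, where $\omega_i$ is the formal order of $g_i$. The \emph{formal degree} is defined in the same way, with the maximum in place of the minimum.

\begin{theorem}\label{thm:order}
Let $r$, $h$ and $R$ be as in Theorem~\ref{thm:main}. Suppose that a circuit of product-depth at most $\Delta$ and formal order $\omega$ computes $S_m^r\cdot h$, and that
\[
\mu=\left(\frac{c\,\omega}{p^2R}\right)^{1/\Delta}\ge1 .
\]
Then the circuit has at least $\frac c2\exp(\mu/p)$ product gates.
\end{theorem}

The true order of $S_m^r$ is $rm$. The theorem gives an exponential lower bound as soon as the formal order is at least $rm^{\varepsilon}$ for a fixed $\varepsilon>0$, whatever the formal degree.

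\begin{corollary}\label{cor:degree}
Fix $p$, $\Delta$ and $\varepsilon\in(0,1]$. For every $r\ge1$, every circuit for $S_m^r$ of product-depth $\Delta$ and formal degree at most $(1+m^{-\varepsilon})rm$ has $\exp(\Omega(m^{\varepsilon/\Delta}))$ gates.
\end{corollary}

\subsection{Factors of Homogeneous Circuits}

Over large fields of characteristic $p$, every irreducible factor of a small bounded depth circuit has a power with a small bounded depth circuit~\cite{BKRRSS25}. Factors of homogeneous polynomials are homogeneous, so it is natural to ask for a homogeneous version of this statement. No such version holds.

\begin{corollary}\label{cor:factor}
Fix $p$, and let $|\F|>n$. There is a polynomial $P$ in $n+1$ variables, computed by a homogeneous depth three circuit with $n+1$ product gates, that has a factor $f$ with the following property. For every fixed $\Delta$ and every $r\ge1$, homogeneous circuits of product-depth $\Delta$ for $f^r$ have $\exp(\Omega(n^{1/(2\Delta)}))$ product gates.
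\end{corollary}

The polynomial $P$ comes from Ben-Or's depth three circuit for the elementary symmetric polynomials (see~\cite{NW97}). Their homogeneous complexity was raised as a problem in~\cite{NW97} and studied further in~\cite{HY11,FLST24}.

\subsection{What Remains Open}\label{sec:limits}

For $S_m$, some restriction on the circuit is necessary. Over a large field, Ben-Or's circuit writes $S_m$ as a linear combination of $n+1$ products of $n$ affine forms. Splitting each product into a tree gives a circuit of polynomial size, product-depth $\Delta$ and width $\lceil m^{2/\Delta}\rceil$. So the width $\Omega_p(m^{1/\Delta})$ allowed by Theorem~\ref{thm:main} is optimal up to squaring.

An application to PIT needs circuits of unrestricted width. The reconstruction in~\cite{KI04,CKS18} translates the variables, and a translation turns homogeneous factors into inhomogeneous ones. By the example above, handling such circuits requires a different hard polynomial and a different measure. We leave this open.

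\section{Proof Overview}

Let $Q\ge r$ be a power of $p$, and consider the finite dimensional algebra
\[
A=\F[\vx]/(x_1^{2Q},x_2^{2Q},\ldots).
\]
We measure a polynomial by the fraction of $A$ taken up by the ideal that it generates.

\paragraph{The hard polynomial.}
The algebra $A$ is a free module over the subalgebra generated by the elements $x_i^Q$, whose squares are zero. Multiplication by $S_m^Q$ is therefore a direct sum of set inclusion matrices that do not depend on $Q$. A theorem of Wilson shows that their total rank is a constant fraction of the dimension. Since $S_m^r$ divides $S_m^Q$, it also generates a large ideal.

\paragraph{The circuit.}
We show that, modulo a small ideal, a gate of high degree is nilpotent of small index. Sum gates preserve this property because the Frobenius map is additive. For product gates, we use the fact that an operator with vanishing $k$-th power loses at least a $1/k$ fraction of the dimension of \emph{every} invariant subspace. The factors of a product commute, so these losses accumulate. A small power of the product then generates a tiny ideal, which we discard. At the output gate the index has dropped to $1$, so the output lies in the sum of the discarded ideals. All indices scale linearly with $Q$, as does the degree of the output, and this is why $r$ disappears.

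\medskip
Discarding a small error at each gate follows the approximation method of Razborov~\cite{Raz87} and Smolensky~\cite{Smo87}, with ideals in place of sets of inputs. The dimension of an ideal modulo powers of the variables is a standard quantity in commutative algebra. It underlies the $F$-signature of pairs~\cite{BST12}, and our nilpotency indices are approximate versions of $F$-thresholds~\cite{MTW05}.

\section{Preliminaries}

\subsection{Notation}
\begin{itemize}
\item $\h_u[g]$ is the homogeneous component of $g$ of degree $u$. The zero polynomial counts as homogeneous.
\item For a real number $t>0$, we let $\up{t}$ be the least of $1,p,p^2,\ldots$ that is at least $t$. This is nondecreasing in $t$. It equals $1$ for $t\le1$, and is less than $pt$ for $t\ge1$.
\item For a power $Q$ of $p$, we let $A_Q$ be the quotient of $\F[\vx]$ by the $2Q$-th powers of all the variables. Here $\vx$ is a finite list that contains $x_1,\ldots,x_n$ and any other variables in use. We use the same letter for a polynomial and its image in $A_Q$.
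\item The \emph{density} of an ideal $I$ of $A_Q$ is $\delta(I)=\dim I/\dim A_Q$. For a polynomial $g$, we put $\rho_Q(g)=\delta(gA_Q)$. This is the relative rank of multiplication by $g$.
\end{itemize}

\subsection{Arithmetic Circuits}

A circuit is a directed acyclic graph with one output, whose leaves are variables or elements of $\F$. A sum gate computes an $\F$-linear combination of its children. A product gate computes $\prod_i g_i^{a_i}$, where the $g_i$ are its children and the $a_i$ are positive integers. Fan-in is unbounded. The product-depth of a gate is the largest number of product gates on a path ending at that gate, including the gate itself.

We will repeatedly use that $(\sum_i g_i)^k=\sum_i g_i^k$ when $k$ is a power of $p$.

\subsection{Inclusion Matrices}

Let $W_{t,k}$ be the matrix with rows indexed by the $t$-subsets of $[n]$ and columns by the $k$-subsets, whose entry is $1$ if the row set is contained in the column set and $0$ otherwise. We set $\binom ni=0$ for $i<0$.

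\begin{theorem}[Wilson~\cite{Wil90}]\label{thm:wilson}
If $0\le t\le\min\{k,n-k\}$, then the rank of $W_{t,k}$ in characteristic $p$ is
\[
\sum_i\left(\binom ni-\binom n{i-1}\right),
\]
where the sum is over those $i\in\{0,\ldots,t\}$ for which $p$ does not divide $\binom{k-i}{t-i}$.
\end{theorem}

\section{Powers of $S_m$ Generate Large Ideals}

We begin with $S_m$ itself.

\begin{lemma}\label{lem:symmetric}
There is an absolute constant $c\in(0,1)$ such that, in $B=\F[z_1,\ldots,z_n]/(z_1^2,\ldots,z_n^2)$, multiplication by $S_m(z_1,\ldots,z_n)$ has rank at least $c\cdot2^n$.
\end{lemma}

\begin{proof}
Multiplication by $S_m$ maps the degree $t$ part of $B$ to the degree $t+m$ part. Its matrix in the monomial bases is the transpose of $W_{t,t+m}$. Let $t_0=(n-m)/2$, which is an integer. Theorem~\ref{thm:wilson} applies for all $t\le t_0$.

Since $m$ is a power of $p$, we have $(1+y)^{m+j}=(1+y^m)(1+y)^j$ modulo $p$. Hence $\binom{m+j}{j}\equiv1\pmod p$ for $0\le j<m$. So Wilson's sum includes every $i\ge 0$ with $t-m<i\le t$. All of its terms are nonnegative, and therefore
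\[
\operatorname{rank}W_{t,t+m}\ge\binom nt-\binom n{t-m}.
\]
Summing over $0\le t\le t_0$, the total rank is at least
\[
\sum_{t_0-m<t\le t_0}\binom nt
=2^n\cdot\Pr\left[-3<\frac{X-n/2}{m/2}\le-1\right],
\]
where $X$ is the number of heads in $n$ fair coin tosses. The probability lies in $(0,1)$ for every $m\ge2$. The standard deviation of $X$ is $m/2$, so by the central limit theorem the probability has a positive limit as $m\to\infty$. We take $c$ to be its infimum over all integers $m\ge2$.
\end{proof}

We now pass to powers and their multiples.

\begin{lemma}\label{lem:hard}
Let $r\ge1$, let $h\ne0$, let $R=\max\{r,\ord(h)\}$ and let $Q=\up{R/c}$. Then
\[
\rho_Q(S_m^r\cdot h)\ge c/2
\qquad\text{and}\qquad
pQ\le p^2R/c .
\]
\end{lemma}

\begin{proof}
The second inequality holds because $R/c\ge1$.

The elements $z_i=x_i^Q$ with $i\in[n]$ generate a copy of $B$ inside $A_Q$. The algebra $A_Q$ is a free $B$-module, with a basis given by the monomials in which each of $x_1,\ldots,x_n$ has degree less than $Q$. Since $Q$ is a power of $p$, we have $S_m^Q=S_m(z_1,\ldots,z_n)$. Lemma~\ref{lem:symmetric} gives $\rho_Q(S_m^Q)\ge c$. As $r\le Q$, the polynomial $S_m^r$ divides $S_m^Q$, and so
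\[
\rho_Q(S_m^r)\ge c .
\]

Next, fix a monomial order that refines the degree, and let $\vx^{\alpha}$ be the least monomial of $h$. Then $\sum_i\alpha_i=\ord(h)\le cQ$. Consider the exponent vectors $\beta$ with $\alpha_i+\beta_i<2Q$ for all $i$. For each of them, the element $\vx^\beta h$ of $A_Q$ has least monomial $\vx^{\alpha+\beta}$. These elements are therefore linearly independent, and
\[
\rho_Q(h)\ge\prod_i\left(1-\frac{\alpha_i}{2Q}\right)\ge1-\frac{\ord(h)}{2Q}\ge1-\frac c2 .
\]
By Sylvester's rank inequality, $\rho_Q(S_m^rh)\ge\rho_Q(S_m^r)+\rho_Q(h)-1\ge c/2$.
\end{proof}

\section{Shallow Circuits Generate Small Ideals}

In this section, $Q$ is any power of $p$ and $A=A_Q$. Every variable $x$ satisfies $x^{pQ}=0$ in $A$, since $pQ\ge2Q$.

\subsection{Products of Nilpotent Elements}

\begin{lemma}\label{lem:nilpotent}
Let $\phi_1,\ldots,\phi_t$ be commuting linear operators on a finite dimensional space $M$, with $\phi_i^{k_i}=0$ for positive integers $k_i$. Then, for all positive integers $b_1,\ldots,b_t$,
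\[
\dim\left(\phi_1^{b_1}\cdots\phi_t^{b_t}M\right)\le\exp\left(-\sum_i\frac{b_i}{k_i}\right)\dim M .
\]
\end{lemma}

\begin{proof}
Suppose that $\phi^k=0$ and that $U$ is a $\phi$-invariant subspace. For every $j$, the operator $\phi^j$ induces a surjection from $U/\phi U$ onto $\phi^jU/\phi^{j+1}U$. Thus
\[
\dim U=\sum_{j=0}^{k-1}\dim(\phi^jU/\phi^{j+1}U)\le k\dim(U/\phi U).
\]
It follows that $\dim\phi U\le(1-1/k)\dim U\le\exp(-1/k)\dim U$.

Now apply the factors of $\phi_1^{b_1}\cdots\phi_t^{b_t}$ one at a time. Since the operators commute, each intermediate image is invariant under all of them, and the bound above applies at every step.
\end{proof}

The next lemma is the step that we take at each product gate. The numbers $u_i$ will be degrees in one application and formal orders in the other.

\begin{lemma}\label{lem:step}
Let $I$ be an ideal of $A$, and let $T,\lambda>0$. Let $g_1,\ldots,g_t\in A$ with $t\ge1$, and let $u_i,a_i$ be positive integers such that $g_i^{\up{T/u_i}}\in I$ for every $i$. Put
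\[
G=\prod_i g_i^{a_i},\qquad u=\sum_i a_iu_i,\qquad k=\up{\lambda T/u}.
\]
Then $\delta(I+G^kA)\le\delta(I)+\exp(-\lambda/p)$.
\end{lemma}

\begin{proof}
If $T/u_i\le1$ for some $i$, then $g_i\in I$. So $G\in I$, and there is nothing to prove.

Otherwise $k_i=\up{T/u_i}$ is less than $pT/u_i$ for every $i$. Multiplication by $g_i$ on $M=A/I$ has vanishing $k_i$-th power, and
\[
\sum_i\frac{ka_i}{k_i}\ge\frac{k}{pT}\sum_i a_iu_i=\frac{ku}{pT}\ge\frac{\lambda}{p}.
\]
By Lemma~\ref{lem:nilpotent}, the space $G^kM=(I+G^kA)/I$ has dimension at most $\exp(-\lambda/p)\dim A$.
\end{proof}

\subsection{Circuits of Small Width}

\begin{lemma}\label{lem:width}
Let $\lambda\ge1$. Suppose that $P$ is computed by a circuit with $s$ product gates, product-depth at most $\Delta$ and width at most $\lambda$. Then, for every integer $u\ge pQ(2\lambda)^\Delta$,
\[
\rho_Q(\h_u[P])\le s\exp(-\lambda/p).
\]
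\end{lemma}

\begin{proof}
Let $N_j=pQ(2\lambda)^j$. We visit the gates in topological order, and enlarge an ideal $I$ that is initially zero. Each product gate will increase $\delta(I)$ by at most $\exp(-\lambda/p)$, and the other gates will leave $I$ unchanged. We maintain the following property for every visited gate $g$ and every $j$ that is at least the product-depth of $g$:
\begin{equation}\label{eq:invariant}
\h_u[g]^{\up{N_j/u}}\in I\qquad\text{for all }u\ge1 .
\end{equation}
Since $N_j$ increases with $j$, it is enough to check this when $j$ equals the product-depth of $g$. The property is preserved when $I$ grows.

\paragraph{Leaves and sum gates.}
For a constant there is nothing to check. For a variable $x$, the only condition is $x^{N_0}\in I$, and $x^{N_0}=0$. For a sum gate $g=\sum_i\gamma_ig_i$ of product-depth $j$, let $k=\up{N_j/u}$. Then
\[
\h_u[g]^k=\sum_i\gamma_i^k\,\h_u[g_i]^k\in I .
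\]

\paragraph{Product gates.}
Let $g=\prod_i g_i^{a_i}$ have product-depth $j$, so that its children satisfy~\eqref{eq:invariant} with $j-1$. We may assume that no child computes the zero polynomial. Write
\[
g=\gamma\cdot G\cdot G',
\]
where $\gamma\in\F$ collects the constant children, $G$ collects the homogeneous children of positive degree, and $G'$ collects the inhomogeneous children. Let $u_0=\deg G$.

If $u_0\ge1$, we apply Lemma~\ref{lem:step} to the factors of $G$, with $T=N_{j-1}$ and $u_i=\deg g_i$. It allows us to enlarge $I$, within the stated budget, so that
\begin{equation}\label{eq:G}
G^{\up{\lambda N_{j-1}/u_0}}\in I .
\end{equation}

Now fix $u\ge1$, and let $k=\up{N_j/u}$. If $u<u_0$, then $\h_u[g]=0$. Otherwise
\[
\h_u[g]=\gamma\cdot G\cdot\h_{u-u_0}[G'],
\]
and there are two cases.
\begin{itemize}
\item \textbf{$u_0\ge u/2$.} Then $u_0\ge1$ and $\lambda N_{j-1}/u_0\le N_j/u$. So~\eqref{eq:G} gives $G^k\in I$.

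\item \textbf{$u_0<u/2$.} If $G'$ is the empty product, then $\h_{u-u_0}[G']=0$. Otherwise, expand the exponents in base $p$. By the definition of width, this writes $G'$ as a product of at most $\lambda$ polynomials of the form
\[
g_i^{p^b}=\sum_{v\ge0}\h_v[g_i]^{p^b}.
\]
Thus $\h_{u-u_0}[G']$ is a sum of products, each of which has degree greater than $u/2$ and at most $\lambda$ factors. Every such product has a factor $\h_v[g_i]^{p^b}$ with $vp^b\ge u/(2\lambda)$, and in particular with $v\ge1$. The number $kp^b$ is a power of $p$, and
\[
kp^b\ge\frac{N_j}{u}\cdot\frac{u}{2\lambda v}=\frac{N_{j-1}}{v}.
\]
By~\eqref{eq:invariant} for $g_i$, the $k$-th power of this factor lies in $I$. Since $k$ is a power of $p$, it follows that $\h_{u-u_0}[G']^k\in I$.
\end{itemize}
In both cases $\h_u[g]^k\in I$, which proves~\eqref{eq:invariant} for $g$.

\paragraph{The output gate.}
At the end of the process, $\delta(I)\le s\exp(-\lambda/p)$. If $u\ge N_\Delta$, then $\up{N_\Delta/u}=1$, and~\eqref{eq:invariant} says that $\h_u[P]\in I$.
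\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the circuit has $s$ product gates. Let $b=\ord(h)$, $u=rm+b$ and $Q=\up{R/c}$. Then
\[
\h_u[S_m^rh]=S_m^r\cdot\h_b[h],
\]
and $\h_b[h]$ is nonzero of order $b$. By Lemma~\ref{lem:hard}, we have $\rho_Q(\h_u[S_m^rh])\ge c/2$. The same lemma gives
\[
pQ(2\lambda)^\Delta\le\frac{p^2R}{c}\cdot\frac{c\,rm}{p^2R}=rm\le u .
\]
So Lemma~\ref{lem:width} applies, and $c/2\le s\exp(-\lambda/p)$.
\end{proof}

\subsection{Circuits of Large Formal Order}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Suppose that the circuit has $s$ product gates. Let $Q=\up{R/c}$ and $N_j=pQ\mu^j$, and write $\omega_g$ for the formal order of a gate $g$. As before, we visit the gates in topological order and enlarge an ideal $I$. This time we maintain that
\[
g^{\up{N_j/\omega_g}}\in I
\]
for every visited gate $g$ with $\omega_g\ge1$ and every $j$ that is at least its product-depth.

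This holds for variables. At a sum gate $g$ with $\omega_g\ge1$, every child has formal order at least $\omega_g$, so the property follows from the additivity of the Frobenius map.

Let $g$ be a product gate of product-depth $j$ with $\omega_g\ge1$. Let $G$ be the part of the product formed by the children of positive formal order. We apply Lemma~\ref{lem:step} with $T=N_{j-1}$, with $\mu$ in place of $\lambda$, and with the formal orders of these children as the $u_i$. Then $u=\omega_g$. So we can add $G^{\up{N_j/\omega_g}}$ to $I$ while increasing the density by at most $\exp(-\mu/p)$. Since $G$ divides $g$, the property now holds for $g$.

By Lemma~\ref{lem:hard} and the definition of $\mu$, we have $N_\Delta\le\omega$. Hence the output $S_m^rh$ lies in the final ideal $I$. Using Lemma~\ref{lem:hard} once more,
\[
c/2\le\rho_Q(S_m^rh)\le\delta(I)\le s\exp(-\mu/p). \qedhere
\]
\end{proof}

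\section{Applications}\label{sec:applications}

\begin{proof}[Proof of Corollary~\ref{cor:powers}]
For $S_m^r$, apply Theorem~\ref{thm:main} with $h=1$. Then $\lambda=\frac12(cm/p^2)^{1/\Delta}$, which does not depend on $r$ and is at least $1$ for large $m$.

For $\IMM_{n,m}$, let $X^{(1)},\ldots,X^{(m)}$ be the matrices, and substitute
\[
X^{(1)}_{1,j}=x_j,\qquad
X^{(\ell)}_{i,j}=x_j\quad(1<\ell<m,\ i<j),\qquad
X^{(m)}_{i,1}=\sum_{j>i}x_j,
\]
with all other entries set to zero. This turns $\IMM_{n,m}$ into $S_m$. A substitution of homogeneous linear forms preserves homogeneity and adds no product gates, so the lower bound carries over.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
Suppose that the circuit has $s$ gates, counting leaves, and formal degree $D$. By merging nested sums, we may assume that every child of a sum gate is a leaf or a product gate. Let $x_0$ be a new variable. For a gate $g$ of formal degree $D_g$, let $\widehat g=x_0^{D_g}g(\vx/x_0)$. We build a homogeneous circuit for these polynomials.

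At a product gate, $\widehat g=\prod_i\widehat g_i^{\,a_i}$. At a sum gate,
\[
\widehat g=\sum_i\gamma_i\,x_0^{D_g-D_{g_i}}\,\widehat g_i .
\]
If $g_i$ is a product gate, its term is computed by a copy of that gate, with $x_0$ as an extra child if needed. If $g_i$ is a leaf, its term is a scalar multiple of a monomial of degree $D_g$. This needs no product gate when $D_g\le1$. When $D_g\ge2$ it needs one, and in that case $g$ already has product-depth at least $1$.

We obtain a homogeneous circuit for $x_0^{D-rm}S_m^r$ of product-depth at most $\Delta$, with at most $s+s^2$ product gates. Apply Theorem~\ref{thm:main} with $h=x_0^{D-rm}$. Since $D-rm\le rm^{1-\varepsilon}$, we have $R\le rm^{1-\varepsilon}$, and so $\lambda\ge\frac12(cm^{\varepsilon}/p^2)^{1/\Delta}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:factor}]
Let $P=x_0^{n-m}S_m$. It is the coefficient of $y^m$ in $\prod_{i=1}^n(x_0+yx_i)$. By interpolation at distinct points $\alpha_0,\ldots,\alpha_n\in\F$, there are scalars $\gamma_j$ such that
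\[
P=\sum_{j=0}^n\gamma_j\prod_{i=1}^n(x_0+\alpha_jx_i).
\]
This is a homogeneous depth three circuit with $n+1$ product gates. The factor $f=S_m$ has the stated property by Corollary~\ref{cor:powers}, since $m=\sqrt n$.
\end{proof}

\end{document}
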